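\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\ue}{u^{\eps}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}
\title{A short proof of homogenization\\ for a semilinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cesaroni, Dirr and Novaga determined the effective equations, as $\eps\to0$, for
$u_t=\eps^\alpha\Delta u+g(u/\eps)$ with $g$ positive and periodic. We give a shorter proof of their
results under the same assumptions. The cell problem becomes a scalar first order equation with one
parameter, and a single lemma performs the passage to the limit for all $\alpha\ge0$. For $0<\alpha<1$,
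where the effective operator is discontinuous, an explicit formula for the limit replaces their
one-dimensional analysis. It shows that the whole family converges in every dimension.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the limit as $\eps\to0$ of the solutions to
\begin{equation}\label{eq}
\begin{cases}
\ue_t-\eps^\alpha\Delta\ue=g\left(\dfrac{\ue}{\eps}\right)&\text{in }\R^n\times(0,+\infty),\\
\ue(\cdot,0)=u_0&\text{in }\R^n.
\end{cases}
\end{equation}
Here $\alpha\ge0$, the datum $u_0$ is Lipschitz, and $g$ is Lipschitz, positive and $1$-periodic. The
graph of $\ue$ may be thought of as a front crossing a layered medium. The limit was studied by Cesaroni,
Dirr and Novaga \cite{cdn}. It is governed by the harmonic and arithmetic means
\[
H=\left(\int_0^1\frac{ds}{g(s)}\right)^{-1}\le A=\int_0^1g(s)\,ds.
\]

For $\alpha=1$ the solutions converge to the Lipschitz viscosity solution of $u_t=\bar c(|\nabla u|)$,
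where the continuous function $\bar c$ increases from $\bar c(0)=H$ to $\bar c(+\infty)=A$. For $\alpha>1$
they converge to $u_0+Ht$.

For $0\le\alpha<1$, put $\kappa=\lim_{\eps\to0}\eps^\alpha$, which is $1$ if $\alpha=0$ and $0$
otherwise. Every limit point then solves
\begin{equation}\label{strong}
u_t=F_\kappa(\nabla u,\nabla^2u),\qquad
F_\kappa(p,X)=\begin{cases}\kappa\tr X+A&p\ne0,\\ \min(\kappa\tr X+A,\,H)&p=0,\end{cases}
\end{equation}
and obeys further inequalities at its critical points. Solutions of \eqref{strong} are not unique in
general. Convergence of the whole family is obtained in \cite{cdn} for special data, and for all data
when $n=1$ and $0<\alpha<1$.

These statements are Theorems 5.2, 5.3, 5.4, 5.12 and 5.13 of \cite{cdn}, in the numbering of the arXiv
version. We prove all of them, relying only on the classical facts listed in Section~\ref{secnot}. For
$0<\alpha<1$ the argument gives more. In every dimension $\ue$ converges to
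\begin{equation}\label{formula}
V(x,t)=\sup_{\gamma(0)=x}\ \min\Big\{\min_{[0,1]}u_0\circ\gamma+At,\ \ u_0(\gamma(1))+Ht\Big\},
\end{equation}
where $\gamma:[0,1]\to\R^n$ ranges over continuous paths. For these $\alpha$, this answers the first
question in \cite[Section 6]{cdn}.

\smallskip

The proof is simpler in three places.

First, the correctors are built in \cite{cdn} by a double shooting argument for a second order equation.
We index them by the horizontal speed of the corresponding wave instead of its slope. What remains is the
equation $\mu yy'=y-g$, which has no unknown constant and no normalization to be met.

Second, the perturbed test function method of Evans \cite{ev} is carried out in \cite{cdn} regime by
regime, each time with a phase shift that produces an exact contact. At critical points, for $\alpha<1$,
it needs two subcases and contact points that depend continuously on the slope. We apply the inverse of
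the corrector to $\ue$, so that no phase has to be chosen. We also fix the slope only after locating the
maximum of $\ue-\phi$, where $\phi$ is the test function. One computation, Lemma~\ref{key}, then serves
for every $\alpha$.

Third, convergence for $n=1$ is reached in \cite{cdn} through conical data, piecewise monotone data, an
iteration in time and an approximation. We prove \eqref{formula} directly, with one barrier for each
inequality.

\smallskip

Besides \cite{cdn} and the earlier note \cite{cdn0} on almost planar data, the closest work is that of Jin
\cite{jin}. It treats $\alpha=1$ for a class of smooth Hamiltonians that may depend on the gradient, with
bounded data, again by the phase shift method. Two ingredients of Section~\ref{seccell} are found in
\cite[Section 2]{jin}: the use of the height as independent variable, with a fixed point of the period
map, and the derivative bound obtained at an extremum of the distance from the algebraic solution. There
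the equation carries two parameters and a normalization, and continuity at zero slope needs a separate
argument. For potentials with zero mean see \cite{jer,abm}, and for first order equations depending on
$u/\eps$ see \cite{im,ap,mnt}.

Some other devices are borrowed as well. Inverting a wave profile is customary for bistable
reaction-diffusion equations \cite{bbs}. Freezing the slope at a first maximum point and then penalizing
around it comes from the error estimates of Capuzzo-Dolcetta and Ishii \cite{cdi}. Lemma~\ref{flat} is a
version of an argument from the level set theory of curvature flows \cite{cgg,bg}. Finally, $V-At$ is
known in image analysis as the $h$-maxima transform of $u_0$, with $h=(A-H)t$; see \cite{vin}.

\smallskip

Section~\ref{secnot} fixes the notation, and Section~\ref{secest} proves compactness. The cell problem is
solved in Section~\ref{seccell}. Section~\ref{secconv} contains the convergence theorems, and
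Section~\ref{secopen} records what is left open.

\section{Notation and preliminary facts}\label{secnot}
We write $z=(x,t)$, and $\nabla$, $\nabla^2$, $\Delta$ act on $x$ only. Let $u$ be continuous and
$z_0=(x_0,t_0)$ with $t_0>0$. The superjet $D^+u(z_0)$ consists of the triples
$(\nabla\phi,\nabla^2\phi,\phi_t)(z_0)$, where $\phi$ is $C^2$ in $z$ and $u-\phi$ has a local maximum at
$z_0$. The subjet $D^-u(z_0)$ is defined with local minima. Adding $\pm|z-z_0|^4$ to $\phi$ makes the
extremum strict without changing the triple.

The function $u$ is a viscosity solution of $u_t=F(\nabla u,\nabla^2u)$ if $\lambda\le F^*(p,X)$ for all
$(p,X,\lambda)$ in its superjets and $\lambda\ge F_*(p,X)$ for all $(p,X,\lambda)$ in its subjets. Here
$F^*$ and $F_*$ are the upper and lower semicontinuous envelopes. The operator $F_\kappa$ is lower
semicontinuous, and its upper envelope is $\kappa\tr X+A$.

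We use the following classical facts.
\begin{itemize}
\item[(P1)] For Lipschitz $g$ and $u_0$, problem \eqref{eq} has a unique classical solution that is
continuous up to $t=0$ and grows at most linearly. It satisfies Duhamel's formula. If $\Omega\subset\R^n$
is open, possibly unbounded, then two solutions of the equation with such growth that are ordered on the
parabolic boundary of $\Omega\times(0,T]$ are ordered inside. See \cite{fr,pw}.
\item[(P2)] A viscosity solution of a first order equation $u_t=F(\nabla u)$ satisfies
$F_*(\nabla u)\le u_t\le F^*(\nabla u)$ wherever it is differentiable. If $F$ is continuous, there is at
most one Lipschitz viscosity solution with a given initial datum. See \cite{cel,ish}.
\item[(P3)] If $u$ is continuous and $u_t-\Delta u$ is bounded in the sense of distributions in an open
set, then $\nabla u$ is continuous there. For continuous functions, the viscosity, distributional and
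classical solutions of $u_t-\Delta u=A$ coincide. These follow from the estimates for heat potentials and
the solvability of the Dirichlet problem in cylinders \cite{fr}.
\end{itemize}

\section{Assumptions and basic estimates}\label{secest}
From now on $g:\R\to(0,+\infty)$ is Lipschitz and $1$-periodic, and $u_0$ is Lipschitz with constant
$L$. When $\alpha=0$ we also assume, as in \cite{cdn}, that $u_0\in C^{1,1}$, so that $\nabla^2u_0$ is
bounded. The letter $C$ denotes constants that depend only on $g$. By a \emph{limit} we mean a locally
uniform limit of $\ue$ on $\R^n\times[0,+\infty)$ along a sequence $\eps\to0$.

\begin{proposition}\label{compact}
Every sequence $\eps\to0$ has a subsequence along which $\ue$ has a limit. Each limit $u$ satisfies
$u(\cdot,0)=u_0$ and
\[
|u(x,t)-u(x',t')|\le L|x-x'|+L'|t-t'|,
\]
with $L'=\|g\|_\infty$ if $\alpha>0$ and $L'=\|g\|_\infty+\|\Delta u_0\|_\infty$ if $\alpha=0$.
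\end{proposition}

\begin{proof}
Adding an integer multiple of $\eps$ to a solution gives a solution. By (P1), any two solutions
$\ue,\tilde u^\eps$ therefore satisfy, for $b\in\R$,
\begin{equation}\label{shift}
\ue(\cdot,0)\le\tilde u^\eps(\cdot,0)+b\quad\Longrightarrow\quad \ue\le\tilde u^\eps+b+\eps.
\end{equation}
Duhamel's formula gives $|\ue(\cdot,h)-u_0|\le\|g\|_\infty h+\omega_\eps(h)$, where
$\omega_\eps(h)=L\sqrt{2n\eps^\alpha h}$ if $\alpha>0$ and $\omega_\eps(h)=\|\Delta u_0\|_\infty h$ if
$\alpha=0$. Applying \eqref{shift} to $\ue$ and its space-time translates, we find
\[
|\ue(x,t)-\ue(x',t')|\le L|x-x'|+\|g\|_\infty|t-t'|+\omega_\eps(|t-t'|)+\eps.
\]
Extract a subsequence that converges on a countable dense set. By this estimate it converges locally
uniformly, and the limit obeys the stated bound.
\end{proof}

\section{Cell problem and effective speed}\label{seccell}
The function $\eps\chi\big((p\cdot x+ct)/\eps\big)$ is an increasing travelling wave of mean slope $p$
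for the equation in \eqref{eq} when
\begin{equation}\label{cell}
q^2\chi''-c\chi'+g(\chi)=0,\qquad \chi(\cdot+1)=\chi+1,\qquad\chi'>0,
\end{equation}
where
\[
q=k_\eps|p|,\qquad k_\eps=\eps^{(\alpha-1)/2}.
\]
This is the cell problem of \cite{cdn}. Integration over a period shows that $c>0$. Define $y$ by
$y(\chi)=c\chi'$ and set $\mu=q^2/c^2$. Then
\begin{equation}\label{ode}
\mu\,y\,y'=y-g,\qquad y>0,\qquad y\text{ is $1$-periodic},
\end{equation}
and $c$ is the harmonic mean of $y$. Conversely, given a solution $y_\mu$ of \eqref{ode}, put
\[
c_\mu=\left(\int_0^1\frac{ds}{y_\mu(s)}\right)^{-1},\qquad
\Psi_\mu(s)=c_\mu\int_0^s\frac{dr}{y_\mu(r)}.
\]
Then $\chi=\Psi_\mu^{-1}$ solves \eqref{cell} with $c=c_\mu$ and $q=\sqrt\mu\,c_\mu$. For $\mu=0$,
equation \eqref{ode} simply says that $y_0=g$, so $c_0=H$.

\subsection{The effective Hamiltonian}

\begin{theorem}\label{corrector}
For each $\mu>0$, problem \eqref{ode} has exactly one solution $y_\mu\in C^1(\R)$, and
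\begin{equation}\label{bounds}
\min g\le y_\mu\le\max g,\qquad |y_\mu'|\le\frac{C}{1+\mu}.
\end{equation}
The map $\mu\mapsto\sqrt\mu\,c_\mu$ is a homeomorphism of $[0,+\infty)$. Hence for each $q\ge0$ there is
exactly one $c=\bar c(q)$ for which \eqref{cell} is solvable, and it is given by
$\bar c(\sqrt\mu\,c_\mu)=c_\mu$. The function $\bar c$ is continuous, with $\bar c(0)=H$ and
$\bar c(+\infty)=A$. It is constant if $g$ is constant, and strictly increasing otherwise.
\end{theorem}

\begin{proof}
\noindent{\bf Step 1: existence and bounds.}
Write the equation as $\mu y'=1-g/y$. The right side is nonpositive at $y=\min g$ and nonnegative at
$y=\max g$. So the backward flow preserves the interval $[\min g,\max g]$, and a fixed point of the period
map gives a periodic solution with values in this interval.

Let $s_0$ maximize $|y-g|=\mu|yy'|$. Since $s_0$ is an extremum of $y-g$, we have $|y'(s_0)|\le\Lip(g)$.
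Hence $|yy'|\le\Lip(g)\max g$ everywhere. Also $\mu|yy'|\le\max g$, and \eqref{bounds} follows.

\smallskip
\noindent{\bf Step 2: uniqueness and monotonicity.}
Let $y$ and $\tilde y$ solve \eqref{ode} with parameters $\mu>0$ and $\nu\in[0,\mu]$, and put
$E=\mu y^2-\nu\tilde y^2$. Then $E'=2(y-\tilde y)$. At the extrema of $E$ we thus have $y=\tilde y$ and
$E=(\mu-\nu)y^2$. If $\mu=\nu$, then $E\equiv0$, which proves uniqueness.

If $\mu>\nu$, then $E>0$. We have the identity
\[
E=(\mu-\nu)y\tilde y+(\mu y+\nu\tilde y)(y-\tilde y).
\]
Multiplying it by $(y-\tilde y)/(Ey\tilde y)$ gives
\[
\frac1{\tilde y}-\frac1y=\frac{\mu-\nu}{2}\,(\log E)'+\frac{(\mu y+\nu\tilde y)(y-\tilde y)^2}{Ey\tilde y}.
\]
Integration over a period yields $c_\mu\ge c_\nu$. Equality forces $y=\tilde y$. In that case $E$ is
constant, hence so are $y$ and $g$.

\smallskip
\noindent{\bf Step 3: continuity and the limit at infinity.}
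For every $\mu\ge0$ the equation is equivalent to
\[
\frac\mu2\left(y(s)^2-y(0)^2\right)=\int_0^s(y-g)\,dr.
\]
This identity is stable under convergence of $\mu$ and uniform convergence of $y$. By \eqref{bounds},
the Arzel\`a--Ascoli theorem and uniqueness, $y_\mu$ and $c_\mu$ depend continuously on
$\mu\in[0,+\infty)$. Taking $s=1$ shows that $y_\mu$ has mean $A$. So \eqref{bounds} gives $y_\mu\to A$
uniformly and $c_\mu\to A$ as $\mu\to+\infty$. Finally, $\sqrt\mu\,c_\mu$ is continuous and increases
strictly from $0$ to $+\infty$.
\end{proof}

\subsection{A change of unknown}

\begin{proposition}\label{change}
Let $\alpha\ge0$ and $q=\sqrt\mu\,c_\mu>0$. The function $v=\eps\Psi_\mu(\ue/\eps)$ satisfies
$|v-\ue|\le\eps$ and, for $t>0$,
\begin{equation}\label{error}
\big|v_t-\eps^\alpha\Delta v-\bar c(q)\big|\le C(\rho+\rho^2),\qquad\text{where}\quad
\rho=\frac{\big|k_\eps|\nabla v|-q\big|}{1+q}.
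\end{equation}
\end{proposition}

\begin{proof}
The $C^2$ function $\Psi_\mu$ is increasing and fixes the integers, so $|\Psi_\mu(s)-s|\le1$. Write
$c=c_\mu$, and evaluate $y=y_\mu$, $y'$ and $g$ at $\ue/\eps$. Since $\nabla v=(c/y)\nabla\ue$ and
$g/y=1-\mu y'$, the chain rule gives
\[
v_t-\eps^\alpha\Delta v=\frac{cg}{y}+\frac{y'}{c}\,k_\eps^2|\nabla v|^2
=c+\frac{y'}{c}\left(k_\eps^2|\nabla v|^2-q^2\right).
\]
By \eqref{bounds} we have $|y'|/c\le C(1+q)^{-2}$. The last bracket is at most $(1+q)^2(2\rho+\rho^2)$ in
absolute value.
\end{proof}

\section{Convergence of solutions}\label{secconv}
The next lemma is the only passage to the limit with test functions that we need. We keep the notation
$\kappa=\lim\eps^\alpha$ for all $\alpha\ge0$. When $u$ is a limit, $\eps$ runs through the sequence that
defines it.

\begin{lemma}\label{key}
Let $\alpha\ge0$, let $u$ be a limit, and let $\phi\in C^2$ be such that $u-\phi$ has a strict local
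maximum at $z_0=(x_0,t_0)$, $t_0>0$. Let $\Lambda$ be the norm of the space-time derivative of
$\nabla\phi$ at $z_0$. If $\alpha=0$, assume that $\nabla\phi(z_0)\neq0$ or $\Lambda=0$. Then there are
points $z_\eps\to z_0$ such that
\[
\phi_t(z_0)-\kappa\Delta\phi(z_0)\le\liminf_{\eps\to0}\ \bar c\big(k_\eps|\nabla\phi(z_\eps)|\big).
\]
At a strict local minimum, the same holds with $\ge$ and $\limsup$.
\end{lemma}

\begin{proof}
Let $B$ be a small closed ball centred at $z_0$, and let $z_\eps$ maximize $\ue-\phi$ on $B$. Then
$z_\eps\to z_0$. Let $v^\eps$ be the function of Proposition~\ref{change} for
\[
q_\eps=k_\eps|\nabla\phi(z_\eps)|+\eps.
\]
The term $\eps$ only ensures that $q_\eps>0$. Fix $\delta>0$, and let $z'_\eps$ maximize
$v^\eps-\phi-\delta|z-z_\eps|^2$ on $B$. Since $|v^\eps-\ue|\le\eps$, the choice of the two points gives
\[
\delta|z'_\eps-z_\eps|^2\le(v^\eps-\phi)(z'_\eps)-(v^\eps-\phi)(z_\eps)\le2\eps.
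\]
In particular $z'_\eps\to z_0$, so $z'_\eps$ is an interior maximum for small $\eps$. It follows that
\begin{align}
(v^\eps_t-\eps^\alpha\Delta v^\eps)(z'_\eps)&\ge\phi_t(z_0)-\kappa\Delta\phi(z_0)-2n\delta+o(1),
\label{atmax}\\
|\nabla v^\eps(z'_\eps)-\nabla\phi(z_\eps)|&\le(\Lambda+2\delta+o(1))\sqrt{2\eps/\delta}.\nonumber
\end{align}
Because $k_\eps\sqrt\eps=\eps^{\alpha/2}$, the value $\rho_\eps$ of $\rho$ at $z_\eps'$ satisfies
\[
\rho_\eps\le\frac{\eps^{\alpha/2}(\Lambda+2\delta)\sqrt{2/\delta}+o(1)}{1+q_\eps}.
\]
If $\alpha>0$, the numerator tends to $0$. If $\alpha=0$ and $\nabla\phi(z_0)\ne0$, the denominator tends
to $+\infty$. If $\Lambda=0$, the numerator is at most $\sqrt{8\delta}+o(1)$. In all cases
$\limsup\rho_\eps\le\sqrt{8\delta}$, and \eqref{error} and \eqref{atmax} give
\[
\phi_t(z_0)-\kappa\Delta\phi(z_0)\le\liminf_{\eps\to0}\bar c(q_\eps)+2n\delta+C(\sqrt\delta+\delta).
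\]
As $q_\eps$ does not depend on $\delta$, we may let $\delta\to0$. The term $\eps$ in $q_\eps$ can be
dropped because $\bar c$ is uniformly continuous. Estimate \eqref{error} is two-sided, so the same proof
works for minima, with the sign of the penalization reversed.
\end{proof}

\subsection{Case $\alpha=1$}

\begin{theorem}\label{thcritical}
If $\alpha=1$, then $\ue$ converges locally uniformly to the unique Lipschitz viscosity solution of
$u_t=\bar c(|\nabla u|)$ with $u(\cdot,0)=u_0$.
\end{theorem}

\begin{proof}
Here $k_\eps=1$ and $\kappa=0$. By Lemma~\ref{key} and the continuity of $\bar c$, every limit solves the
equation. Proposition~\ref{compact} and the uniqueness in (P2) conclude the proof.
\end{proof}

\subsection{Case $\alpha>1$}

\begin{theorem}\label{thweak}
If $\alpha>1$, then $\ue\to u_0+Ht$ locally uniformly.
\end{theorem}

\begin{proof}
Here $k_\eps\to0$. By Lemma~\ref{key} every limit solves $u_t=\bar c(0)=H$, and we conclude in the same
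way.
\end{proof}

\subsection{Case $0\le\alpha<1$}
Now $k_\eps\to+\infty$, and the points where the gradient vanishes need attention. The following lemma
does not involve the equation.

\begin{lemma}\label{flat}
Let $u$ be continuous and $(0,X,\lambda)\in D^-u(z_0)$. Then one of the following holds:
\begin{itemize}
\item[a)] $(0,X,\lambda)$ is a limit of triples $(p_j,X_j,\lambda_j)\in D^-u(z_j)$ with $p_j\ne0$;
\item[b)] $X\le0$, and there is a smooth function $\psi=\psi(t)$ with $\psi'(t_0)=\lambda$ such that
$u-\psi$ has a local minimum at $z_0$.
\end{itemize}
The same is true for $D^+u$, with $X\ge0$ and a local maximum in b).
\end{lemma}

\begin{proof}
Translate so that $z_0=0$ and $u(0)=0$, and suppose that a) fails. Take $\sigma>0$ small, so that
$Y=X-\sigma I$ is invertible. Put $Q(x)=\frac12Yx\cdot x$ and $\psi(t)=\lambda t-Kt^2$. For large $K$,
Taylor's formula shows that $0$ is the only minimum point of $u-Q-\psi$ on a small closed ball $B$. Let
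\[
M(h)=\min_{(x,t)\in B}\big(u(x,t)-Q(x-h)-\psi(t)\big),
\]
and let $(x_h,t_h)$ be a minimum point. It tends to $0$ as $h\to0$, so for small $h$
\[
\big(Y(x_h-h),\,Y,\,\psi'(t_h)\big)\in D^-u(x_h,t_h).
\]
If $\sigma$ and then $h$ are small enough, the failure of a) forces $x_h=h$. Using $(h,t_h)$ as a
competitor for $M(h')$, we get
\[
M(h')\le M(h)-Q(h-h')\qquad\text{for all small }h,h'.
\]
Exchanging $h$ and $h'$ gives $|M(h')-M(h)|=O(|h-h'|^2)$, so $M\equiv M(0)=0$ near $0$. The inequality
now says that $Y\le0$, and $X\le0$ follows because $\sigma$ is arbitrarily small. Moreover
$u(h,t)-\psi(t)\ge M(h)=0$ for small $(h,t)$, which proves b). For $D^+u$, apply this to $-u$.
\end{proof}

\begin{theorem}\label{thstrong}
Let $0\le\alpha<1$. Every limit $u$ is a Lipschitz viscosity solution of \eqref{strong} with
$u(\cdot,0)=u_0$. In addition:
\begin{itemize}
\item[i)] if $\nabla u\neq0$ a.e.\ in an open set $\Omega\subset\R^n\times(0,+\infty)$, then
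$u_t-\kappa\Delta u=A$ in $\Omega$ in the viscosity sense;
\item[ii)] if $(0,X,\lambda)\in D^+u(z_0)$ and $X<0$, then $\lambda\le H$;
\item[iii)] if $(p,X,\lambda)\in D^-u(z_0)$, and $p\ne0$ or $X$ has a positive eigenvalue, then
$\lambda\ge\kappa\tr X+A$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $\bar c(+\infty)=A$, Lemma~\ref{key} shows that triples with $p\neq0$ satisfy
\begin{equation}\label{nonzero}
\lambda\le\kappa\tr X+A\ \text{ in }D^+u,\qquad \lambda\ge\kappa\tr X+A\ \text{ in }D^-u.
\end{equation}
These inequalities extend by continuity to the triples in case a) of Lemma~\ref{flat}. In case b) we
apply Lemma~\ref{key} to $\psi(t)\pm|z-z_0|^4$, for which $\Lambda=0$, and use $H\le\bar c\le A$. In
$D^+u$ this gives $\lambda\le A\le\kappa\tr X+A$, because $X\ge0$. In $D^-u$ it gives $\lambda\ge H$.
Hence $u$ solves \eqref{strong}. Statement iii) also follows, since in $D^-u$ case b) requires $X\le0$.

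\smallskip
\emph{Proof of i).} If $\alpha>0$, then (P2) gives
\begin{equation}\label{ae}
H\le u_t\le A\ \text{ a.e.},\qquad u_t=A\ \text{ a.e.\ on }\{\nabla u\ne0\}.
\end{equation}
So the Lipschitz function $u-At$ is locally independent of $t$ in $\Omega$, which proves the claim.

If $\alpha=0$, the distribution $f=u_t-\Delta u$ is the limit of $g(\ue/\eps)$, and is therefore bounded.
By (P3), $\nabla u$ is continuous for $t>0$. In the open set $\{\nabla u\neq0\}$, \eqref{nonzero} and
(P3) give $f=A$. Thus $f=A$ a.e.\ in $\Omega$, and we apply (P3) once more.

\smallskip
\emph{Proof of ii).} Let $\psi(t)=\lambda(t-t_0)+K(t-t_0)^2$. Since $X<0$, for large $K$ the function
$u-\psi$ has a strict local maximum at $z_0$. As $\nabla\psi\equiv0$, Lemma~\ref{key} gives
$\lambda\le\bar c(0)=H$.
\end{proof}

\subsubsection{The limit for $0<\alpha<1$}

\begin{theorem}\label{thformula}
Let $0<\alpha<1$ and $n\ge1$. Then $\ue$ converges locally uniformly to the function $V$ in
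\eqref{formula}.
\end{theorem}

\begin{proof}
By Proposition~\ref{compact} it suffices to show that every limit $u$ equals $V$. Both functions lie
between $u_0+Ht$ and $u_0+At$, by \eqref{ae} and \eqref{formula}. Fix $x\in\R^n$, $t>0$ and $\ell\in\R$,
and put $b=\ell+(A-H)t$. Let $\Omega$ be the connected component of $\{u_0>\ell\}$ that contains $x$, with
$\Omega=\emptyset$ if $u_0(x)\le\ell$. Since connected open sets are path connected,
\[
V(x,t)>\ell+At\quad\Longleftrightarrow\quad u_0>b\text{ somewhere in }\Omega.
\]
As $\ell$ is arbitrary, the two steps below imply that $u(x,t)=V(x,t)$.

\smallskip
\noindent{\bf Step 1: if $u_0>b$ somewhere in $\Omega$, then $u(x,t)\ge\ell+At$.}
Put $w(\xi,s)=u(\xi,s)-\ell-As$. By \eqref{ae}, $w$ is nonincreasing in $s$ and $w(\cdot,t)\ge u_0-b$. So
the set
\[
S=\{\xi\in\Omega:\ w(\xi,t)\ge0\}
\]
is nonempty and closed in $\Omega$. We show that it is open, so that $S=\Omega\ni x$.

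Let $\xi_0\in S$ and $B_{2r}(\xi_0)\subset\Omega$. For $\delta>0$ consider the $C^2$ function
\[
\beta(\xi)=\delta|\xi-\xi_0|^2+\frac{L}{r^2}\big(|\xi-\xi_0|-r\big)_+^3,
\]
whose only critical point is $\xi_0$. We have $w(\cdot,0)+\beta\ge0$, because
$w(\xi,0)\ge-L(|\xi-\xi_0|-2r)_+$. The function
\[
w(\xi,s)+\beta(\xi)+\frac{\delta}{t-s}
\]
attains its minimum on $\R^n\times[0,t)$. A minimum point with $s>0$ and $\xi\ne\xi_0$ would produce a
triple in $D^-u$ with $p\ne0$ and $\lambda<A$, contrary to \eqref{nonzero}. At points with $s=0$ or
$\xi=\xi_0$ the function is nonnegative. Hence it is nonnegative everywhere. Letting $\delta\to0$ and then
$s\to t$ gives $B_r(\xi_0)\subset S$.

\smallskip
\noindent{\bf Step 2: if $u_0\le b$ in $\Omega$, then $u(x,t)\le\ell+At$.}
If $\Omega$ is empty, this follows from $u\le u_0+At$. Otherwise we need a form of that bound for $\ue$
which is uniform in space, since $\Omega$ may be unbounded. Let $U^\eps$ solve \eqref{eq} with datum
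$L|\xi|$. Proposition~\ref{compact} and \eqref{ae}, applied to this datum, give
\[
\theta_\eps:=\max_{0\le s\le t}\big(U^\eps(0,s)-As\big)\to0.
\]
Since $u_0\le u_0(\xi)+L|\cdot-\xi|$, it follows from \eqref{shift} that
\[
\ue(\xi,s)\le u_0(\xi)+As+\theta_\eps+\eps\qquad\text{for }\xi\in\R^n,\ 0\le s\le t.
\]
On $\partial\Omega$ we have $u_0=\ell$, and $\ell+As\le b+Hs$ for $s\le t$. In $\Omega$ we have
$u_0\le b$. Therefore $\ue\le b+Hs+\theta_\eps+\eps$ on the parabolic boundary of $\Omega\times(0,t]$.

The spatially constant function
\[
\eps\,\Psi_0^{-1}\left(\frac{b+Hs+\theta_\eps+2\eps}{\eps}\right)
\]
solves the equation in \eqref{eq}, because $\Psi_0'=H/g$. It differs from $b+Hs+\theta_\eps+2\eps$ by at
most $\eps$. By (P1) it lies above $\ue$ in $\Omega\times(0,t]$. Hence
$\ue(x,t)\le b+Ht+\theta_\eps+3\eps$, and the right side tends to $\ell+At$.
\end{proof}

The explicit limits found in \cite{cdn} can be read off from \eqref{formula}. We call $u_0$
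\emph{uniformly monotone} if $\nabla u_0\cdot\eta\ge\delta_0$ a.e.\ for some unit vector $\eta$ and some
$\delta_0>0$.

\begin{corollary}
If $u_0$ is uniformly monotone, or convex and nonconstant, then $V=u_0+At$. If $u_0$ is radially
nonincreasing, then $V=\min(u_0+At,\ \max u_0+Ht)$.
\end{corollary}

\begin{proof}
In both assertions the upper bound for $V$ is immediate. In the first, each $x$ is the origin of a
half-line on which $u_0\ge u_0(x)$ and $u_0\to+\infty$, and we take $\gamma$ along it. In the second, we
take for $\gamma$ the segment from $x$ to the centre.
\end{proof}

\subsubsection{Monotone and convex data for $\alpha=0$}

\begin{theorem}\label{thheat}
Let $\alpha=0$, and let $u_0$ be uniformly monotone, or convex and nonconstant. Then $\ue$ converges
locally uniformly to the solution $W$ of $W_t-\Delta W=A$, $W(\cdot,0)=u_0$.
\end{theorem}

\begin{proof}
Write $W=w+At$, where
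\[
w(x,t)=\int_{\R^n}u_0(x+\sqrt t\,\xi)\,G(\xi)\,d\xi
\]
and $G$ is the heat kernel at time $1$. Let $u$ be a limit and $T>0$. On $\R^n\times[0,T)$ the difference
$u-W$ is bounded. The function
\[
\beta(x,t)=\sqrt{1+|x|^2}+nt+\frac1{T-t}
\]
satisfies $|\nabla\beta|\le1$ and $\Delta\beta\le n<\beta_t$. Let $\delta>0$. Since $u$ is a subsolution
of \eqref{strong}, the maximum of $u-W-\delta\beta$ is attained at $t=0$. Letting $\delta\to0$, we get
$u\le W$.

Suppose that $W-u>\theta>0$ somewhere in $\R^n\times[0,T)$. For all small $\delta$, the minimum of
$u-W+\delta\beta$ is then attained at a point $(x,t)$ with $W-u>\theta$, so $t>0$. The test function
$\phi=W-\delta\beta$ has $\phi_t-\Delta\phi<A$. By Theorem~\ref{thstrong}\,iii), we must have
$\nabla\phi=0$ and $\nabla^2\phi\le0$ at this point. Thus
\begin{equation}\label{small}
|\nabla w(x,t)|\le\delta,\qquad\Delta w(x,t)\le n\delta.
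\end{equation}
If $u_0$ is uniformly monotone, then $\nabla w\cdot\eta\ge\delta_0$, which contradicts \eqref{small} for
$\delta<\delta_0$.

If $u_0$ is convex and nonconstant, it is a supremum of nonconstant affine functions. The monotone case
and (P1) give $u\ge u_0+At$, so $w(x,t)-u_0(x)>\theta$. The function $r\mapsto w(x,r^2)$ is convex on
$[0,+\infty)$, by the formula for $w$. Comparing it with its tangent at $r=\sqrt t$, we obtain
\[
\theta<w(x,t)-u_0(x)\le2t\,w_t(x,t)=2t\,\Delta w(x,t)\le2nT\delta.
\]
This is false for small $\delta$. Hence $u=W$ in both cases, and Proposition~\ref{compact} gives the
convergence of the whole family.
\end{proof}

\section{Open problems}\label{secopen}
The following questions from \cite{cdn} are not settled here.
\begin{enumerate}
\item For $\alpha=0$ and general data, Theorem~\ref{thstrong} describes the limits, but we have not shown
that there is only one.
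\item The positivity of $g$ enters through \eqref{bounds}. Potentials that change sign need a different
treatment of small slopes.
\item When $g$ also depends on $x/\eps$, the cell problem is no longer an ordinary differential equation.
Small perturbations of this kind are treated for $\alpha=1$ in \cite{jin}.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{ap} Y. Achdou, S. Patrizi. Homogenization of first order equations with $u/\epsilon$-periodic
Hamiltonian: rate of convergence as $\epsilon\to0$ and numerical approximation of the effective
Hamiltonian. arXiv:0912.1967.
\bibitem{abm} N. Alibaud, A. Briani, R. Monneau. Diffusion as a singular homogenization of the
Frenkel--Kontorova model. \emph{J. Differential Equations} 251 (2011), 785--815.
\bibitem{bbs} G. Barles, L. Bronsard, P. E. Souganidis. Front propagation for reaction-diffusion
equations of bistable type. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 9 (1992), 479--496.
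\bibitem{bg} G. Barles, C. Georgelin. A simple proof of convergence for an approximation scheme for
computing motions by mean curvature. \emph{SIAM J. Numer. Anal.} 32 (1995), 484--500.
\bibitem{cdi} I. Capuzzo-Dolcetta, H. Ishii. On the rate of convergence in homogenization of
Hamilton--Jacobi equations. \emph{Indiana Univ. Math. J.} 50 (2001), 1113--1129.
\bibitem{cdn0} A. Cesaroni, N. Dirr, M. Novaga. Asymptotic speed of propagation for a viscous semilinear
parabolic equation. arXiv:1510.03570.
\bibitem{cdn} A. Cesaroni, N. Dirr, M. Novaga. Homogenization of a semilinear heat equation.
\emph{J. \'Ec. polytech. Math.} 4 (2017), 633--660. arXiv:1607.02340.
\bibitem{cgg} Y.-G. Chen, Y. Giga, S. Goto. Uniqueness and existence of viscosity solutions of
generalized mean curvature flow equations. \emph{J. Differential Geom.} 33 (1991), 749--786.
\bibitem{cel} M. G. Crandall, L. C. Evans, P.-L. Lions. Some properties of viscosity solutions of
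Hamilton--Jacobi equations. \emph{Trans. Amer. Math. Soc.} 282 (1984), 487--502.
\bibitem{ev} L. C. Evans. The perturbed test function method for viscosity solutions of nonlinear PDE.
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 359--375.
\bibitem{fr} A. Friedman. \emph{Partial Differential Equations of Parabolic Type}. Prentice-Hall, 1964.
\bibitem{im} C. Imbert, R. Monneau. Homogenization of first-order equations with $(u/\eps)$-periodic
Hamiltonians. Part I: local equations. \emph{Arch. Ration. Mech. Anal.} 187 (2008), 49--89.
\bibitem{ish} H. Ishii. Uniqueness of unbounded viscosity solution of Hamilton--Jacobi equations.
\emph{Indiana Univ. Math. J.} 33 (1984), 721--748.
\bibitem{jer} R. L. Jerrard. Singular limits of scalar Ginzburg--Landau equations with multiple-well
potentials. \emph{Adv. Differential Equations} 2 (1997), 1--38.
\bibitem{jin} G. Jin. Homogenization of viscous sublinear Hamilton--Jacobi equations with
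$u/\epsilon$-dependence. arXiv:2608.00438.
\bibitem{mnt} H. Mitake, P. Ni, H. V. Tran. Quantitative homogenization of convex Hamilton--Jacobi
equations with $u/\eps$-periodic Hamiltonians. arXiv:2507.00663.
\bibitem{pw} M. H. Protter, H. F. Weinberger. \emph{Maximum Principles in Differential Equations}.
Springer, 1984.
\bibitem{vin} L. Vincent. Morphological grayscale reconstruction in image analysis: applications and
efficient algorithms. \emph{IEEE Trans. Image Process.} 2 (1993), 176--201.
\end{thebibliography}

\end{document}
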